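# Dynamic Contracts in MDPs: an $\varepsilon^{-1/2}$ Approximation Scheme and Matching Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal commits to history-dependent payments for a farsighted agent who takes hidden actions in a finite-horizon MDP. Bollini et al. gave an additive approximation scheme whose running time is polynomial in $1/\varepsilon$ and in the numerical value of a payment cap $B$. We give a multiplicative $(1-\varepsilon)$-approximation, with exact incentive compatibility, for every $B\ge1$ including $B=\infty$. It runs in time $\varepsilon^{-1/2}\operatorname{poly}(L,\log\frac1\varepsilon)$, where $L$ is the input length. The exponent $1/2$ is optimal under the Strong Exponential Time Hypothesis (SETH), and unconditionally optimal for the size of a finite-state policy. Exponentially accurate approximation is PSPACE-complete. For every cap $B<1$, even deciding whether the optimum is positive is PSPACE-hard.

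## 1. Introduction

### 1.1 Model

We use the model of [1]. An instance has finite state and action sets $S,A$, a horizon $H$, an initial distribution $\mu$, transitions $P_h(t\mid s,a)$, rewards $r_h(s,t)\in[0,1]$ and costs $c_h(s,a)\in[0,1]$. One action always has cost zero.

At each step the principal makes an *offer* $(p,a)$, consisting of a contract $p\in[0,B]^S$ and a recommended action. We also allow $B=\infty$, meaning that payments are only required to be nonnegative. The agent takes a hidden action $b$, and the next state $t$ is drawn from $P_h(\cdot\mid s,b)$. The principal receives $r_h(s,t)-p_t$ and the agent receives $p_t-c_h(s,b)$.

A *policy* maps each history of states and offers to a finitely supported distribution over offers. A player's *value* is their expected remaining payoff when the agent obeys. A policy is *incentive compatible* (IC) if obedience is optimal after every history. By backward induction, this holds exactly when every offer satisfies
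$$\sum_t\big(P_h(t\mid s,a)-P_h(t\mid s,b)\big)(p_t+z_t)\ \ge\ c_h(s,a)-c_h(s,b)\qquad\text{for all }b,\tag{1}$$
where $z_t$ is the agent's continuation value after $t$.

Let OPT be the supremum of the principal's value over IC policies. Let FB be the *first best*, the maximum expected total of rewards minus costs. Then $0\le\mathrm{OPT}\le\mathrm{FB}\le H$. Let $L$ be the bit length of the instance, with all data rational and listed for every step, and with $B$ in binary. Running times are for a random-access machine.

Our algorithm outputs a *controller*. This has a finite set of memory states for each pair $(h,s)$. Each memory state has a finitely supported distribution over offers. After seeing the next state, the controller draws its next memory state. A controller is IC if (1) holds for every offer at every memory state.

A controller defines a policy: after each history, use the conditional law of its next offer. On histories it cannot produce, pay nothing and recommend the free action. Hidden actions affect the memory only through observed states, so this conditional law does not depend on the agent's strategy. For an IC controller, obedience is optimal even for an agent who sees the memory. Hence the policy is IC and has the same values. The IC promise-form policies of [1], restricted to their reachable promises, are IC controllers.

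### 1.2 Previous results

To our knowledge, the best previous result for this problem is that of Bollini, Bacchiocchi, Castiglioni, Marchesi and Gatti [1, Sections 5–6]. They compute an IC policy of value at least $\mathrm{OPT}-\varepsilon$ in time $\operatorname{poly}(L,B,1/\varepsilon)$, using $O(BH^6/\varepsilon^2)$ promises. Their algorithm solves one linear program per grid point, each with variables indexed by the grid. Its running time therefore grows at least like $B^2\varepsilon^{-4}$. They prove hardness for Markovian policies, but not for history-dependent ones.

Several results concern neighbouring models.

- Gan, Majumdar, Mandal and Radanovic [2] obtain exact IC and additive error $\varepsilon$ in time polynomial in $1/\varepsilon$, when actions are revealed after each step. This strengthens the approximately IC scheme of [3] for persuasion.
- Zhang, Cheng and Conitzer [4] compute an optimal commitment exactly, in polynomial time, in turn-taking stochastic games with observed actions.
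- The contracting models of [5, 6] use subgame-perfect solutions, which exclude the threats allowed here.

### 1.3 New results

**Theorem 1 (algorithm).** Let $B\in(0,\infty]$ and $\eta,\tau\in(0,1]$. In deterministic time $\eta^{-1/2}\operatorname{poly}(L,\log\frac1\eta,\log\frac1\tau)$ one can compute an IC controller, of value $V$, and a number $\widehat V$ with
$$\mathrm{OPT}-\eta\,(\mathrm{FB}-\mathrm{OPT})-\tau\ \le\ \widehat V\ \le\ V\ \le\ \mathrm{OPT}.\tag{2}$$
Consequently, time $\varepsilon^{-1/2}\operatorname{poly}(L,\log\frac1\varepsilon)$ suffices to guarantee

- **(a)** $\widehat V\ge\mathrm{OPT}-\varepsilon$, for every $B\in(0,\infty]$;
- **(b)** $\widehat V\ge(1-\varepsilon)\mathrm{OPT}$, for every $B\in[1,\infty]$.

**Theorem 2 (optimality).** Fix any $B\in[1,\infty]$. The following lower bounds hold on instances with two actions, $O(1)$ states and $\mathrm{OPT}\le1$.

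- **(a)** Under SETH, for no $\gamma>0$ can OPT be estimated within $\pm\varepsilon$ in time $\varepsilon^{-1/2+\gamma}\operatorname{poly}(L)$.
- **(b)** Given a rational $v$ and an integer $k$ in unary, it is PSPACE-hard to distinguish $\mathrm{OPT}\ge v+2^{-k}$ from $\mathrm{OPT}\le v-2^{-k}$. This problem is in PSPACE for all instances.
- **(c)** For every small $\varepsilon$ there is an instance with $L=\operatorname{polylog}(1/\varepsilon)$ on which every IC controller of value at least $\mathrm{OPT}-\varepsilon$ has $\Omega\big((\varepsilon\log\frac1\varepsilon)^{-1/2}\big)$ memory states.

The lower bounds (a) and (b) also apply to computing just the distribution of the first recommendation of a near-optimal IC policy. So they do not depend on how policies are represented.

**Theorem 3 (the condition $B\ge1$ is necessary).** For every fixed rational $B\in(0,1)$, deciding whether $\mathrm{OPT}>0$ is PSPACE-hard, even with three actions. Hence no finite approximation factor is achievable in polynomial time unless P = PSPACE.

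| | Bollini et al. [1] | This paper |
|---|---|---|
| Error | additive | multiplicative for $B\ge1$ |
| Dependence on the cap | polynomial in $B$ | polynomial in $\log B$; $B=\infty$ allowed |
| Time, in terms of $\varepsilon$ | at least $\varepsilon^{-4}$ | $\widetilde O(\varepsilon^{-1/2})$, optimal exponent under SETH |
| Memory, in terms of $\varepsilon$ | $O(\varepsilon^{-2})$ | $\widetilde O(\varepsilon^{-1/2})$, optimal exponent |

We make no attempt to optimize the polynomial in $L$.

**Methods and credit.** Promised utility as a state variable goes back to Spear and Srivastava [7] and is used in [1, 3]. We keep IC exact through inner approximations of the attainable values, as in [2]. Multiplicative piecewise-linear approximation in convex dynamic programs appears in [8], and the quadratic convergence of chord approximations is classical [9]. We apply these ideas to the *welfare loss*, which is a sum of nonnegative terms, unlike the principal's value.

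For the lower bounds, we use incentive constraints to build a discrete parabola with $N$ pieces in $O(\log N)$ steps. Its curvature allows small perturbations to survive the principal's randomization. These perturbations carry out a computation.

## 2. The loss recursion

Put $F_{H+1}=0$ and
$$Q_h(s,a)=-c_h(s,a)+\sum_tP_h(t\mid s,a)\big(r_h(s,t)+F_{h+1}(t)\big),$$
$$F_h(s)=\max_aQ_h(s,a),\qquad \Delta_h(s,a)=F_h(s)-Q_h(s,a)\in[0,H+1].$$
Then $\mathrm{FB}=\sum_s\mu(s)F_1(s)$. The *loss* of a policy started at $(h,s)$ is the expected sum of $\Delta$ along obedient play. By telescoping,
$$\text{principal's value}=F_h(s)-\text{agent's value}-\text{loss}.\tag{3}$$
Losses lie in $[0,2H]$.

Under an IC policy, the agent's value at step $h$ lies in $I_h=[0,U_h]$, where $U_h=(H-h+1)B$. Here $I_{H+1}=\{0\}$, and $I_h=[0,\infty)$ for $h\le H$ if $B=\infty$. Every value in $I_h$ is attained by constant payments and free actions.

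Let $D_{h,s}(u)$ be the infimum of the loss over IC policies from $(h,s)$ with agent's value $u$. By (3),
$$\mathrm{FB}-\mathrm{OPT}=\sum_s\mu(s)\inf_u\big(u+D_{1,s}(u)\big).\tag{4}$$

Fix $(h,s)$ and omit it from $P,c,\Delta$. A *plan* consists of a distribution $\alpha$ on $A$ and, for each $a$ with $\alpha_a>0$, vectors $p_a\in[0,B]^S$ and $z_a\in I_{h+1}^S$ satisfying (1). Its *promise* is
$$\sum_a\alpha_a\Big(\sum_tP(t\mid a)(p_{at}+z_{at})-c(a)\Big).$$
For convex functions $G_t:I_{h+1}\to[0,\infty)$, define
$$(\mathcal T_{h,s}G)(u)=\inf_{\text{plans with promise }u}\ \sum_a\alpha_a\Big(\Delta(a)+\sum_tP(t\mid a)\,G_t(z_{at})\Big).\tag{5}$$

**Lemma 4.**

- (a) $\mathcal T_{h,s}G$ is finite and convex on $I_h$.
- (b) Consider an IC policy or controller started at $(h,s)$, with agent's value $u$. Suppose each continuation it uses at $(h+1,t)$ has loss at least $G_t(z)$, where $z$ is the agent's value in that continuation. Then its loss is at least $(\mathcal T_{h,s}G)(u)$.
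- (c) $D_{h,s}$ is convex and equals $\mathcal T_{h,s}D_{h+1}$.

*Proof.* Take a finite lottery over triples $(a,p,z)$ satisfying (1), and replace $(p,z)$ by its conditional mean given $a$. This preserves (1) and the promise. By Jensen's inequality it does not increase the objective in (5).

Applied to a mixture of two plans, this gives convexity in (a). Finiteness holds because every $u\in I_h$ is the promise of some plan. Applied to the first step of a policy or controller, after averaging over any random memory update, it gives (b).

For (c), use backward induction. Part (b) gives one inequality. For the other, follow any plan by continuations whose losses are arbitrarily close to $D_{h+1,t}(z_{at})$. ∎

## 3. The algorithm

### 3.1 Removing an infinite cap

**Lemma 5.** There is an efficiently computable $B^*\ge1$ with $\log B^*\le\operatorname{poly}(L)$ such that the caps $B^*$ and $\infty$ give the same OPT.

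*Proof.* We prove the following by backward induction. Every uncapped IC policy from $(h,s)$ with agent's value $u$ can be replaced by an IC policy with payments at most $B^*$, agent's value at most $\min(u,H)$, and no larger loss. By (3), this suffices.

If $u>H$, pay the whole reward at every step and recommend first-best actions. This is IC, has loss zero, and gives the agent $F_h(s)\le H$.

If $u\le H$, consider each first offer $(p,a)$, with continuation values $z$. Replace the continuations inductively, obtaining values $z'_t\le\min(z_t,H)$. The polyhedron
$$\{p'\ge0:(a,p',z')\text{ satisfies (1)}\}$$
contains $p+z-z'$. Choose a vertex $p'$ minimizing $\sum_tP(t\mid a)p'_t$. Neither the agent's value nor the loss increases.

This vertex solves a nonsingular linear system. Its rows are unit vectors or differences of transition vectors, and its right-hand sides have absolute value at most $H+1$. Cramer's rule bounds $p'$ by $2^{\operatorname{poly}(L)}$, uniformly in $z'$. ∎

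For the rest of this section, $B$ is finite.

### 3.2 The one-step linear program

Substitute $x_{at}=\alpha_ap_{at}$ and $y_{at}=\alpha_az_{at}$. Plans with promise $u$ correspond to the points $(\alpha,x,y)$ of the polytope $\mathcal P(u)$ given by
$$\alpha\ge0,\quad\sum_a\alpha_a=1,\quad0\le x_{at}\le B\alpha_a,\quad0\le y_{at}\le U_{h+1}\alpha_a,$$
$$\sum_t\big(P(t\mid a)-P(t\mid b)\big)(x_{at}+y_{at})\ge\alpha_a\big(c(a)-c(b)\big)\quad\text{for all }a,b,$$
$$\sum_{a,t}P(t\mid a)(x_{at}+y_{at})-\sum_a\alpha_ac(a)=u.$$
If $G_t(z)=\max_j(m_{tj}z+n_{tj})$, then (5) is the minimum over $\mathcal P(u)$ of
$$\sum_a\Big(\alpha_a\Delta(a)+\sum_tP(t\mid a)\max_j\,(m_{tj}y_{at}+n_{tj}\alpha_a)\Big).\tag{6}$$

**Lemma 6.** Every $D_{h,s}$ is piecewise linear and $\Lambda$-Lipschitz, for an efficiently computable $\Lambda$ with $\log\Lambda\le\operatorname{poly}(L)$.

*Proof.* Piecewise linearity follows inductively, since minimizing (6) is a linear program in which $u$ appears only on the right-hand side.

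We use the standard sensitivity bound [10, Theorem 10.5]. Suppose the systems $E\xi\le b$ and $E\xi\le b'$ in $d$ variables are feasible. Then each solution of the first is within sup-distance $d\beta\|b-b'\|_\infty$ of a solution of the second, where $\beta$ bounds the entries of the inverses of the nonsingular submatrices of $E$. So for $u,u'\in I_h$, each point of $\mathcal P(u)$ is within $\kappa|u-u'|$ of $\mathcal P(u')$, where $\kappa=2^{\operatorname{poly}(L)}$.

If the functions $D_{h+1,t}$ are $\Lambda_{h+1}$-Lipschitz, their pieces satisfy $|m_{tj}|\le\Lambda_{h+1}$ and $|n_{tj}|\le2H+HB\Lambda_{h+1}$. By (6), we may take $\Lambda_{H+1}=0$ and
$$\Lambda_h=\kappa|A|\big(3H+1+(1+HB)\Lambda_{h+1}\big).$$
Iterating $H$ times proves the bound. ∎

The next lemma evaluates (5) without reading all the pieces of $G$.

**Lemma 7.** Suppose each $G_t$ is convex and piecewise linear, and is stored as a sorted array of vertices. Suppose $u$ and all vertex coordinates have at most $\ell$ bits. Then $(\mathcal T_{h,s}G)(u)$ and an optimal plan can be computed exactly in time $\operatorname{poly}(L,\ell)$.

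*Proof.* Replace each maximum in (6) by a variable $e_{at}$, constrained by $e_{at}\ge m_{tj}y_{at}+n_{tj}\alpha_a$ for all $j$. The program has $O(|S||A|)$ variables, and each constraint has $\operatorname{poly}(L,\ell)$ bits.

To separate a point, first check the constraints of $\mathcal P(u)$. Then consider each $(a,t)$. If $\alpha_a=0$, then $y_{at}=0$ and it suffices to check any one piece. Otherwise the tightest constraint comes from the piece containing $y_{at}/\alpha_a$. There are at most $2^{O(\ell)}$ vertices, so binary search finds this piece in $O(\ell)$ comparisons.

Given a separation oracle, a linear program can be solved exactly in time polynomial in its dimension and in the bit lengths of the objective and of a single constraint [11, Theorem 6.4.9]. ∎

### 3.3 Sampling a convex function

**Lemma 8.** Let $f:\{0,\dots,M\}\to[0,R]$ be a convex sequence, with $M\ge2$ and $R\ge1$, and let $\theta,\delta\in(0,1]$. Using $\theta^{-1}\operatorname{polylog}(MR/\delta)$ evaluations and arithmetic operations, one can find a set $X$ of $O(\theta^{-1}\log(MR/\delta))$ points, including $0$ and $M$, whose linear interpolant $f_X$ satisfies
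$$f_X\le(1+\theta^2)f+2\delta\quad\text{on }\{0,\dots,M\}.$$

*Proof.* Find a minimizer by binary search and treat its two sides separately. By symmetry, assume $f$ is nondecreasing on $\{0,\dots,M'\}$, where $M'\le M$. The sequences
$$v(i)=f(i)+\delta,\qquad\sigma(i)=f(i+1)-f(i)+\delta/M$$
are positive and nondecreasing. Call $[i,j]$ *good* if $j=i+1$, or if both
$$v(j)\le(1+\theta)v(i)\quad\text{and}\quad\sigma(j-1)\le(1+\theta)\sigma(i).$$
Start at $i_0=0$. Let $i_{k+1}$ be the largest $j$ for which $[i_k,j]$ is good, found by binary search.

Intervals of length one have no interpolation error. On a longer good interval, for $i\le x\le j$,
$$f_X(x)-f(x)\le(j-i)\big(\sigma(j-1)-\sigma(i)\big)\le\theta(j-i)\sigma(i)\le\theta\big(f(j)-f(i)+\delta\big).$$
The last expression is at most $\theta^2v(i)+\theta\delta\le\theta^2f(x)+2\delta$.

If $i_{k+2}<M'$, then $[i_k,i_{k+1}+1]$ is not good. So the product $v\sigma$ grows by a factor greater than $1+\theta$ from $i_k$ to $i_{k+2}$. This product lies in $[\delta^2/M,(R+1)^2]$, which bounds the number of points. ∎

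### 3.4 Proof of Theorem 1

Let $\theta$ and $\delta$ be the largest powers of two with $\theta^2\le\eta/(2H)$ and $\delta\le\tau/(8H)$. Let $M=\max(2,\lceil HB\Lambda/\delta\rceil)$, and consider the grids
$$\Gamma_h=\{iU_h/M:0\le i\le M\}.$$
These grids are never enumerated. Put $G_{H+1,t}=0$. For $h=H,\dots,1$ and each $s$, do the following.

1. Apply Lemma 8 to $f=\mathcal T_{h,s}G_{h+1}$ on $\Gamma_h$, evaluating $f$ by Lemma 7.
2. Round the values at the selected points up to multiples of $\delta$. Let $G_{h,s}$ be the lower convex hull of the resulting points.
3. For each vertex $u$ of this hull, create a memory state labelled $u$. Store an optimal plan for $f(u)$.

At memory state $u$, the controller draws $a\sim\alpha$ and offers $(p_a,a)$. After observing $t$, it moves to one of the two vertices of $G_{h+1,t}$ enclosing $z_{at}$, with probabilities making the mean label $z_{at}$. From an initial state $s$, it starts at a vertex minimizing $u+G_{1,s}(u)$. Define
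$$\widehat V=\mathrm{FB}-\sum_s\mu(s)\min_u\big(u+G_{1,s}(u)\big).$$

**Exact IC.** We claim that at memory state $u$ the agent's value is exactly $u$, (1) holds, and the loss is at most $G_{h,s}(u)$.

Assume this at step $h+1$. The lottery after $(a,t)$ gives the agent exactly $z_{at}$. Its loss is at most $G_{h+1,t}(z_{at})$, because $G_{h+1,t}$ is linear between adjacent vertices. The constraints on the stored plan now give (1) and the value $u$. The loss is at most $f(u)$, and $f(u)\le G_{h,s}(u)$ at a vertex.

This proves the claim. By (3), $\widehat V\le V\le\mathrm{OPT}$.

**Accuracy.** With $k=H-h+1$, we claim that
$$G_{h,s}\le(1+\theta^2)^k\,(D_{h,s}+4k\delta)\quad\text{on }I_h.\tag{7}$$
Since $\Delta\ge0$, the inductive hypothesis and Lemma 4(c) give
$$f\le(1+\theta^2)^{k-1}\big(D_{h,s}+4(k-1)\delta\big).$$
At every grid point, Lemma 8 and the rounding then give
$$G_{h,s}\le(1+\theta^2)f+3\delta\le(1+\theta^2)^k\big(D_{h,s}+(4k-1)\delta\big).$$
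Between adjacent grid points, the convex function $G_{h,s}$ is at most its larger endpoint value, while $D_{h,s}$ varies by at most $\delta$ by Lemma 6. This proves (7).

Since $(1+\theta^2)^H\le1+\eta$, we obtain $G_{1,s}\le(1+\eta)D_{1,s}+\tau$. Together with (4), this proves (2).

**Running time.** The bounds above give $f\le5H$. Every vertex has its first coordinate in a grid, and its second is a multiple of $\delta$. So vertices have $\operatorname{poly}(L)+O(\log\frac1\tau)$ bits at every step, and bit lengths do not accumulate. For each $(h,s)$ we make $O(\sqrt{H/\eta})\operatorname{poly}(L,\log\frac1\tau)$ calls to Lemma 7 and compute one planar convex hull. This gives the stated time.

**Part (a).** Take $\eta=\varepsilon/(2H)$ and $\tau=\varepsilon/2$.

**Part (b).** Compute FB by backward induction. If it is zero, paying nothing is optimal. Otherwise put $k=\lceil\log_2(2H/\mathrm{FB})\rceil$. Since FB has polynomial bit length, $k\le\operatorname{poly}(L)$. Adapting the analysis of linear contracts in [12], we show that
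$$\mathrm{OPT}\ge\mathrm{FB}/(2k).\tag{8}$$

Let $W(\beta)$ be the optimal value of the MDP with payoffs $\beta r-c$. Then $W(0)=0$ and $W(1)=\mathrm{FB}$. Put $\beta_j=1-2^{-j}$. Always paying $\beta_jr$ and recommending the agent's optimal action is an IC policy, and it is feasible because $B\ge1$. If its expected total reward is $R_j$, then
$$W(\beta_j)-W(\beta_{j-1})\le(\beta_j-\beta_{j-1})R_j=(1-\beta_j)R_j\le\mathrm{OPT}.$$
Also $W(1)-W(\beta_k)\le2^{-k}H\le\mathrm{FB}/2$. Summing proves (8).

Now take $\eta=\varepsilon/(4k)$ and $\tau=\min(1,\varepsilon\,\mathrm{FB}/(4k))$. The error in (2) is at most $\varepsilon\,\mathrm{FB}/(2k)\le\varepsilon\,\mathrm{OPT}$. ∎

**Remark (tie-breaking).** For $B\ge1$, the device of [1, 13] makes the guarantee independent of tie-breaking. Replace each payment $p$ by $(1-\varepsilon)p+\varepsilon r$. An agent strategy with old payoffs $(U_A,U_P)$ now has payoffs $(U_A+\varepsilon U_P,\ (1-\varepsilon)U_P)$. Obedience maximizes $U_A$, so every new best response has $U_P\ge V$. The principal gets at least $(1-\varepsilon)V$ against every best response.

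## 4. Computing with incentive constraints

In this section $B=\infty$, and rewards and costs are not normalized until the end. Lemma 4 does not use the normalization.

We describe instances as acyclic graphs of *nodes*. There are two absorbing terminal nodes $\top,\bot$, with no further rewards or costs. They are reached by step $H$, so their loss function is zero on $[0,\infty)$.

Fix a power of two $N\ge2$. Let $\mathcal G$ be the class of convex nonincreasing functions $[0,\infty)\to[0,N]$. Every loss function is nonincreasing, since a constant can be added to the first payment. For nonincreasing $G_t$, replacing $(p,z)$ by $(0,p+z)$ does not increase (5). We therefore describe an offer by $w=p+z\ge0$, and make the actual payment on entering a terminal node.

A *waiting* node moves to a fixed successor without reward or cost. It satisfies $\mathcal TG=G$ for $G\in\mathcal G$. If a gadget below is given the same successor twice, we insert waiting nodes so that its two outcomes are distinct.

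### 4.1 Three gadgets

For a node with successors $s_1,s_2$, *bias $b$* means the following choice of rewards $r_1,r_2\ge0$ on its two transitions: one of them is zero, and
$$(r_1+F(s_1))-(r_2+F(s_2))=b.$$
This ensures that
$$r_i+F(s_i)\le\max\big(F(s_1),F(s_2)\big)+|b|.\tag{9}$$

**Hinge$(K)$, for $1\le K\le N$.** *Work* costs $K$ and leads to $\top$. *Shirk* is free and leads to $\top$ or $\bot$ with equal probability. Entering $\top$ gives reward $4K$, and entering $\bot$ gives none. Thus $\Delta(\text{work})=0$ and $\Delta(\text{shirk})=K$.

Work is IC exactly when $w_\top-w_\bot\ge2K$, which gives the agent at least $K$. With promise $u$, work therefore has probability at most $u/K$. For $u\le K$, this bound is attained by mixing work at $w=(2K,0)$ with shirk at $w=0$. For $u\ge K$, recommend work with $w=(u+K,0)$. Hence
$$D(u)=(K-u)^+.$$

**Choice$(s_1,s_2;b)$.** Two free actions lead deterministically to $s_1$ and $s_2$, with bias $b$. Their gaps $\Delta$ are $b^-=\max(-b,0)$ and $b^-+b$. Either action can be made IC with any promise, by giving zero after the other outcome. This gives the following rule.

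> **Choice rule.** Suppose an affine function $\ell$ lies below both $G_1$ and $G_2+b$, and touches one of them at $u$. Then $\mathcal TG\ge b^-+\ell$, with equality at $u$.

**Fork$(s_1,s_2;q,d)$, for $0<q\le1$ and $0\le d\le N$.** Work costs $qd$ and leads to $s_1$ with probability $q$, and otherwise to $s_2$. Shirk is free and leads to $s_2$. The bias is $d+N$. Thus $\Delta(\text{work})=0$ and $\Delta(\text{shirk})=qN$.

Recommending work with $w=(u+d,u)$ is IC and has promise $u$. The next lemma says when this is optimal.

**Lemma 9.** Let $G_1,G_2\in\mathcal G$ and $u\ge0$. Suppose there are subgradients $g_1\in\partial G_1(u+d)$ and $g_2\in\partial G_2(u)$ with $g_2\le g_1$. Then, at a fork,
$$(\mathcal TG)(u)=qG_1(u+d)+(1-q)G_2(u),$$
and $qg_1+(1-q)g_2$ is a subgradient of $\mathcal TG$ at $u$.

*Proof.* Let $\ell$ be the affine function with the claimed value and slope at $u$. It suffices to show that every IC offer giving the agent value $x$ has objective at least $\ell(x)$. The bound then passes to mixtures.

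If work is recommended, then $x=q(w_1-d)+(1-q)w_2$, and IC says $w_2\le x$. The objective is at least
$$\ell(u)+qg_1(w_1-d-u)+(1-q)g_2(w_2-u)=\ell(u)+g_1(x-u)+(1-q)(g_2-g_1)(w_2-u).$$
Since $g_2\le g_1$ and $w_2\le x$, this is at least $\ell(x)$.

If shirk is recommended, then $w_2=x$. The objective is
$$qN+G_2(x)\ge qG_1(x+d)+(1-q)G_2(x)\ge\ell(x).\qquad∎$$

The offers described above show that every node built from these gadgets has loss function at most $N$. So all these loss functions lie in $\mathcal G$.

If $G_1=G_2=G$ is piecewise linear, right derivatives satisfy the hypothesis of Lemma 9 at every $u$. Define **Spread$(s)$** as a chain of $\log_2N$ forks ending in $s$, each with equal successors, with $q=\frac12$ and $d=1,2,4,\dots,N/2$. Its operators transform a piecewise-linear $G\in\mathcal G$ into
$$u\longmapsto\frac1N\sum_{j=0}^{N-1}G(u+j).\tag{10}$$

### 4.2 A parabola that carries data

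Build a single copy of $\mathrm{Master}=\mathrm{Spread}(\mathrm{Hinge}(N))$. For integers $1\le J\le N-1$, define
$$\mathrm{Plain}(J)=\mathrm{Fork}(\mathrm{Master},\mathrm{Master};1,N-J).$$
By (10) and Lemma 9, its loss function is
$$E_J(u)=\frac1N\sum_{k=1}^J(k-u)^+.$$
Introduce the quadratic
$$\psi_J(u)=\frac{(J-u)(J-u+1)}{2N},\qquad\psi_J'(u)=-\frac{J-u+\frac12}{N}.$$
At integers $0\le u\le J$ we have $E_J(u)=\psi_J(u)$, and the one-sided slopes of $E_J$ are $\psi_J'(u)\pm\frac1{2N}$. For these $u$ and all $x\ge0$, therefore,
$$E_J(x)\ge\psi_J(u)+\psi_J'(u)(x-u)+\frac{|x-u|}{2N}.\tag{11}$$

Say that a node *carries* $\varphi:\{0,\dots,R\}\to[0,1]$, with *centre* $J$ and *offset* $C$, if for all integers $0\le u\le R$,
$$D(u)=C+\psi_J(u)-\frac{\varphi(u)}{2N}\qquad\text{and}\qquad\psi_J'(u)\in\partial D(u).$$

**Lemma 10.**

- (a) $\mathrm{Plain}(J)$ carries $0$ on $\{0,\dots,J\}$, with centre $J$ and offset $0$.
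- (b) Let $1\le T<J\le N-1$ be integers, and put $b=\psi_J(T)-\frac1{2N}$. Then $\mathrm{Choice}(\mathrm{Plain}(J),\mathrm{Hinge}(T);b)$ carries $\mathbf 1[u=T]$ on $\{0,\dots,J\}$, with centre $J$ and offset $0$.
- (c) Suppose $s_1,s_2$ carry $\varphi_1,\varphi_2$ with the same range and centre, and with offsets $C_1,C_2$. Then $\mathrm{Choice}(s_1,s_2;C_1-C_2)$ carries $\max(\varphi_1,\varphi_2)$, with that centre and offset $\max(C_1,C_2)$.
- (d) Let $d$ be an integer. Suppose $s_1$ carries $\varphi_1$ on $\{0,\dots,R+d\}$ and $s_2$ carries $\varphi_2$ on $\{0,\dots,R\}$, with offsets $C_i$ and centres $J_i$ satisfying $J_2\ge J_1-d$. Then $\mathrm{Fork}(s_1,s_2;q,d)$ carries $q\varphi_1(u+d)+(1-q)\varphi_2(u)$ on $\{0,\dots,R\}$. Its centre and offset are
$$J=q(J_1-d)+(1-q)J_2,\qquad C=qC_1+(1-q)C_2+\frac{q(1-q)(J_2-J_1+d)^2}{2N}.$$

*Proof.* Part (a) follows from (11).

For (b), note that $b\ge0$. Fix an integer $u\in[0,J]$ and put
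$$\ell(x)=\psi_J(u)-\frac{\mathbf 1[u=T]}{2N}+\psi_J'(u)(x-u).$$
By (11), $\ell\le E_J$. Since $\psi_J$ is quadratic,
$$\ell(T)=\psi_J(T)-\frac{(T-u)^2+\mathbf 1[u=T]}{2N}\le b.$$
The slope of $\ell$ lies in $[-1,0]$, so $\ell(x)\le b+(T-x)^+$ for all $x$. At $u$, the line touches $E_J$ if $u\ne T$, and touches the raised hinge if $u=T$. Apply the choice rule.

For (c), the functions $D_{s_1}$ and $D_{s_2}+C_1-C_2$ have parallel supporting lines at $u$. Apply the choice rule to the lower line.

For (d), we have $\psi_{J_1}(u+d)=\psi_{J_1-d}(u)$. The condition $J_2\ge J_1-d$ gives $\psi_{J_2}'(u)\le\psi_{J_1}'(u+d)$, so Lemma 9 applies. The conclusion follows from the polynomial identity
$$q\psi_{J_1-d}+(1-q)\psi_{J_2}=\psi_J+\frac{q(1-q)(J_2-J_1+d)^2}{2N}.\qquad∎$$

### 4.3 The reduction

A *subset-sum game* consists of integers $a_1,\dots,a_n\ge0$ and $T\ge1$, with each index marked *chosen* or *random*. Bits $x_1,\dots,x_n$ are fixed in order, either by a player who sees the earlier bits or by a fair coin. Let $\omega$ be the player's maximum probability of achieving $\sum_ia_ix_i=T$. Put $W=T+\sum_ia_i$.

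**Proposition 11.** From a subset-sum game one can construct, in polynomial time, an instance with two actions, $O(1)$ states and $\mathrm{FB}\le1$, together with rationals $0<V_0<V_0+\lambda\le1$, such that
$$\mathrm{OPT}=V_0+\lambda\omega\quad\text{for every }B\in[1,\infty],\qquad 1/\lambda\le W^2\operatorname{poly}(n,\log W).$$

*Proof.* By padding and doubling, assume $n\ge2$ and all $a_i$ are even. Let $N$ be the least power of two exceeding $(n+1)W$, and let $q=1-1/n$.

**Construction.** Let $\omega_i(u)$ be the optimal success probability when the first $i-1$ terms sum to $u$. Let $e_i$ be the number of chosen indices among $i,\dots,n$. Working backwards, we build a node $v_i$ carrying $q^{e_i}\omega_i$ on $\{0,\dots,a_1+\dots+a_{i-1}\}$, with an integer centre $J_i\in[W,2W]$.

- Take $v_{n+1}$ from Lemma 10(b), with $J_{n+1}=2W$.
- If $i$ is random, take $v_i=\mathrm{Fork}(v_{i+1},v_{i+1};\frac12,a_i)$. By Lemma 10(d) it carries the required average, with $J_i=J_{i+1}-a_i/2$.
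- If $i$ is chosen, build for each $d\in\{0,a_i\}$ the node
$$\mathrm{Fork}\big(v_{i+1},\ \mathrm{Plain}(J_{i+1}+(n-1)d);\ q,\ d\big).$$
It carries $q^{e_i}\omega_{i+1}(u+d)$. Its centre is $J_{i+1}$, because $(1-q)(n-1)=q$. Join the two nodes by Lemma 10(c), and put $J_i=J_{i+1}$.

All centres lie between $W$ and $(n+1)W\le N-1$, so the range conditions of Lemma 10 hold.

**Value.** Start play at $v_1$. Its loss function has the subgradient $\psi_{J_1}'(0)\ge-1$ at $0$, so $u+D(u)$ is minimized at $u=0$. If $C$ is its offset, (4) gives
$$\mathrm{OPT}=F(v_1)-C-\psi_{J_1}(0)+\frac{q^{e_1}}{2N}\,\omega,\qquad q^{e_1}\ge\tfrac14.\tag{12}$$
Every path reaches a hinge, so paying nothing already earns at least $2$. Hence the constant term in (12) is positive.

**Size of the numbers.** Evaluating the definition of carrying at $u=0$ shows that every offset lies in $[-N/2,N+\frac12]$. So all biases have absolute value at most $2N$. The graph has $O(n+\log N)$ nodes. By (9), all rewards and first-best values are $O(N(n+\log N))$. These numbers and the offsets are computed bottom-up from explicit formulas, with denominators dividing $2N(2n)^{O(n+\log N)}$. The construction therefore takes polynomial time.

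**Payments.** The optimum is attained by the offers exhibited above. A choice node passes on its promise, and a fork adds $0$ or $d$. The promise is less than $N$ on entering a Plain node, and less than $3N$ on entering a hinge. The only payment is made on leaving the hinge, and it is at most $4N$.

Choose an integer $Z=O(N(n+\log N))$ exceeding $4N$, $F(v_1)+1$ and all rewards. Divide all rewards and costs by $Z$. The instance is now normalized, and an optimal uncapped policy pays at most $1$. So OPT is the same for all $B\ge1$. Equation (12) gives the claimed form, with $\lambda=q^{e_1}/(2NZ)$.

**Number of states.** Order the nodes topologically in groups of size $O(1)$. First come the nodes created for $i=1,\dots,n+1$, then the successive gadgets of Master, then the terminals. Each edge stays within a group, or enters the next group, the first node of Master, or a terminal.

Let the $k$-th node act at step $k$, with play waiting at that node until then. Waiting changes neither $F$ nor $D$. Only $O(1)$ nodes can be occupied at any given step. Since transitions may depend on the step, $O(1)$ states suffice. ∎

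## 5. Proofs of Theorems 2 and 3

### 5.1 Theorem 2(a)

Abboud, Bringmann, Hermelin and Shabtay [14, Theorem 1] proved the following. Under SETH, for every $\gamma>0$ there is $\delta>0$ such that Subset Sum with $n$ numbers and target $T$ cannot be solved in time $O(T^{1-\gamma}2^{\delta n})$.

Given a Subset Sum instance, discard the numbers exceeding $T$ and mark every index as chosen. Then $\omega\in\{0,1\}$ is the answer, and $W\le(n+1)T$. By Proposition 11, estimating OPT within $\varepsilon=\lambda/3$ determines $\omega$.

We may assume $\gamma<\frac12$. Time $\varepsilon^{-1/2+\gamma}\operatorname{poly}(L)$ is then at most $T^{1-2\gamma}\operatorname{poly}(n,\log T)$, which contradicts SETH. ∎

### 5.2 Theorem 2(b)

**Hardness.** Truth of quantified 3-CNF formulas is PSPACE-complete [15]. We use the usual encoding of clauses by digits. Let $t_j(x)\in\{0,1,2,3\}$ count the true literals in clause $j$; this is affine in $x$. Append existentially quantified bits $y_j,y_j'$ and consider
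$$\sum_j6^j\big(t_j(x)+y_j+y_j'\big)=\sum_j3\cdot6^j.$$
There are no carries, so this is solvable in $y,y'$ exactly when $x$ satisfies every clause.

Complement the bits with negative coefficients and move the constant to the right. This gives an equation $\sum_ia_ix_i=T$ with all $a_i\ge0$. We have $T\ge1$, because the left side of the displayed equation can be made smaller than the right.

Mark existential bits as chosen and universal bits as random. If the formula is true, then $\omega=1$. Otherwise every strategy fails on some sequence of coins, so $\omega\le1-2^{-n}$. Apply Proposition 11, with $v=V_0+\lambda(1-2^{-n-1})$ and $2^{-k}\le\lambda2^{-n-1}$.

**Membership.** Make $B$ finite by Lemma 5. In Section 3.4, select *all* grid points in step 1. The same analysis, with $\theta=0$, gives $0\le\mathrm{OPT}-\widehat V\le\tau$. Take $\tau=2^{-k-1}$.

Grid points and rounded values have polynomially many bits. We compute the rounded value at a given grid point recursively, without storing tables. Enumerate all ways to assign two points of $\Gamma_{h+1}$ to each pair $(a,t)$. For each assignment, recursively compute the rounded values at those points. Then solve the polynomial-size linear program in which $z_{at}$ is a mixture of its two points and is charged the same mixture of their values.

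Every point of a lower hull is a mixture of two of its defining points. So the least optimum found equals $(\mathcal T_{h,s}G_{h+1})(u)$. The recursion has depth $H$ and uses polynomial space per level. Enumerating $\Gamma_1$ gives $\widehat V$. ∎

**The first recommendation.** Both reductions provide a threshold $v\in(0,1]$ and a margin $g$ with $|\mathrm{OPT}-v|\ge g$. In part (a), take $v=V_0+\lambda/2$ and $g=\lambda/2$.

Prepend a step with two free actions: enter the instance, or stop with reward $v$. The new optimum is $\max(\mathrm{OPT},v)$. An IC policy within $g/3$ of it must recommend the better action with probability at least $2/3$. So the distribution of its first recommendation decides the original problem.

### 5.3 Theorem 2(c)

Take the instance $\mathrm{Spread}(\mathrm{Plain}(N-1))$. Write $E=E_{N-1}$, and let $F$ be the first best at the root. By (10), promise $0$ gives the principal
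$$F-\frac1N\sum_{j=0}^{N-1}E(j),$$
with payments at most $4N$.

Consider an IC controller with at most $N/2-2$ memory states at the node $\mathrm{Plain}(N-1)$. Let $Y$ consist of the agent's values at these memory states, together with $0$ and $N$. Let $G$ interpolate $E$ linearly on $Y$ and vanish beyond $\max Y$. Then $G\in\mathcal G$ is piecewise linear and 1-Lipschitz, $G\ge E$, and $G=E$ on $Y$.

By Lemma 4(b), applied inductively, a memory state at this node with agent's value $y$ has loss at least $E(y)=G(y)$. Apply Lemma 4(b) and (10) up the chain. If the agent's value at the root is $u$, the principal's value is at most
$$F-u-\frac1N\sum_{j=0}^{N-1}G(u+j)\ \le\ F-\frac1N\sum_{j=0}^{N-1}G(j).$$

Since $|Y|\le N/2$, at least $N/2$ of the integers $j\in[0,N-1]$ are at distance at least $\frac12$ from $Y$. For such $j$, the number $G(j)$ is the average of $E$ over a lottery on $Y$ with mean $j$. So (11) gives $G(j)\ge E(j)+\frac1{4N}$. The controller is therefore suboptimal by at least $\frac1{8N}$.

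Normalize and reduce to $O(1)$ states as in Proposition 11, now with $Z=O(N\log N)$. The gap becomes $\Omega(1/(N^2\log N))$. It exceeds $\varepsilon$ for a suitable power of two $N=\Theta((\varepsilon\log\frac1\varepsilon)^{-1/2})$. ∎

### 5.4 Theorem 3

Take the instance of Section 5.2, and multiply its rewards, costs and threshold by $B$. Call the result $\mathcal I$. Its optimal uncapped policy pays at most $B$, and its first best is at most $1$. It is PSPACE-hard to decide whether its optimum $V$ exceeds the threshold $v\in(0,1]$.

Prepend one step, and let $H$ be the new horizon. Put
$$\beta=B/4,\qquad x=\beta(1-B)/2,\qquad\rho=\beta(1-B)+xv.$$
The new step has the following costs and transition probabilities.

| Action | Cost | Jackpot | Enter $\mathcal I$ | Signal | Nothing |
|---|---|---|---|---|---|
| work | $x+\beta B+\rho/2$ | $\beta/H$ | $x$ | $1/2$ | remainder |
| mimic | $x$ | $0$ | $x$ | $1/4$ | remainder |
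| idle | $0$ | $0$ | $0$ | $0$ | $1$ |

Jackpot, Signal and Nothing are absorbing, with all actions free. Jackpot gives reward $1$ on entry and at every later step, for a total of $H$. There are no other new rewards. All costs and probabilities lie in $[0,1]$, and $2\rho\le B$. Inside $\mathcal I$, the third action duplicates an existing one. We show that
$$\mathrm{OPT}=x\max(V-v,0),$$
which proves the theorem.

**Upper bound.** Mimic and idle have nonpositive expected welfare, and the agent's value is nonnegative. So recommending either gives the principal at most $0$.

Suppose work is recommended. Let $y$ be $\beta/H$ times the expected total payment given Jackpot. The cap gives $y\le\beta B$. Let $w$ be the expected total payment given Signal. Constraint (1) against mimic implies
$$y+w/4\ge\beta B+\rho/2.$$
Therefore $y+w/2\ge2\beta B-y+\rho\ge\beta B+\rho$. The principal's value is at most
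$$\beta-(\beta B+\rho)+xV=x(V-v).$$

**Lower bound.** Paying nothing achieves $0$. Alternatively, recommend work, pay $B$ on every transition into Jackpot, pay $2\rho$ once on Signal, and play optimally in $\mathcal I$.

Work and mimic then give the agent the same value. This value is at least $\rho/2-x\ge0$, while idle gives $0$. So the policy is IC, and it gives the principal $x(V-v)$. ∎
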